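\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\dom}{\partial\Omega}
\newcommand{\HS}{\mathit{HS}^1}
\newcommand{\cN}{\mathcal N}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The regularity problem in $\HS$: a short proof]{A short proof that the regularity problem in $\HS$ is equivalent to the regularity problem in some $H^{1,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\divg A\nabla$ be a real elliptic operator on a bounded Lipschitz domain. Dindo\v{s} and Kirsch proved that the regularity problem for $L$ is solvable in the Hardy--Sobolev space $\HS$ exactly when it is solvable in some $H^{1,p}$, and that the admissible $p$ are then those for which the adjoint Dirichlet problem is solvable in $L^{p'}$. We give a short proof. The exponent is raised only for Lipschitz bump functions, by one covering and an absorption. We use no good-$\lambda$ inequality and nothing about $\HS$ beyond its definition.
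\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Dindo\v{s} and Kirsch \cite{DK}. It states that the regularity problem with data in the Hardy--Sobolev space $\HS$, defined in Section 2, is solvable precisely when the problem with data in $H^{1,p}$ is solvable for some $p>1$.

Throughout, $\Omega\subset\mathbb R^n$, $n\ge3$, is a bounded Lipschitz domain with surface measure $\sigma$, and $\delta(X)=\dist(X,\dom)$. The operator is $L=\divg A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic. It need not be symmetric, and $L^*=\divg A^T\nabla$. For $f\in C^0(\dom)$ we write $u_f$ for the unique weak solution of $Lu=0$ in $W^{1,2}_{\rm loc}(\Omega)\cap C^0(\overline\Omega)$ with boundary values $f$, see \cite{LSW}. We write $\|\cdot\|_p$ for the norm of $L^p(\dom)$, and $H^{1,p}$ for the Sobolev space on $\dom$ with norm $\|f\|_p+\|\nabla_Tf\|_p$.

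For the Laplacian, the Dirichlet problem in $L^p$ goes back to Dahlberg \cite{Dah}, and the regularity problem in $H^{1,p}$ and in Hardy spaces to Verchota \cite{Ver} and to Dahlberg and Kenig \cite{DaK}. For rough coefficients, Kenig and Pipher \cite{KP} showed that regularity in $H^{1,p}$ implies both the Hardy space estimate and solvability of the Dirichlet problem in $L^{p'}$, $p'=p/(p-1)$. Shen \cite{She} proved the converse of the second implication for symmetric operators whose regularity problem is solvable for at least one exponent. The theorem of \cite{DK} weakens this assumption to the endpoint estimate, in parallel with the result of \cite{DKP} on BMO data. Later work treats rough domains \cite{GMT} and parabolic equations \cite{DN,Din}.

To state the theorem we need three definitions.

\begin{definition}
For $\kappa>1$ and $Q\in\dom$ let $\Gamma_\kappa(Q)=\{X\in\Omega:|X-Q|<\kappa\delta(X)\}$, and put
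\[
u^*(Q)=\sup_{\Gamma_2(Q)}|u|,\qquad
N(h)(Q)=\sup_{X\in\Gamma_\kappa(Q)}\Big(\fint_{B(X,\delta(X)/2)}|h|^2\Big)^{1/2}.
\]
\end{definition}

Different apertures give comparable $L^p$ norms \cite[Proposition 2.2]{HMT}, so we may choose $\kappa$ as we please.

\begin{definition}
For $1<p<\infty$, $(D)_p$ means that $\|u_f^*\|_p\le C\|f\|_p$ for all $f\in C^0(\dom)$. The condition $(D)_{\BMO}$ means that, for all such $f$, the measure $|\nabla u_f|^2\delta\,dX$ has Carleson norm at most $C\|f\|_{\BMO}^2$. The same conditions for $L^*$ are denoted by $(D^*)_p$ and $(D^*)_{\BMO}$.
\end{definition}

\begin{definition}
For $1<p<\infty$, $(R)_p$ means that
\[
\|N(\nabla u_f)\|_p+\|u_f\|_{L^p(\Omega)}\le C\|f\|_{H^{1,p}}\qquad\text{for all }f\in H^{1,p}\cap C^0(\dom).
\]
The condition $(R)_{\HS}$ means that
\[
\|N(\nabla u_f)\|_1+\|u_f\|_{L^1(\Omega)}\le C\|f\|_{\HS}\qquad\text{for all }f\in\HS\cap C^0(\dom).
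\]
\end{definition}

\begin{theorem}[Dindo\v{s}--Kirsch]\label{main}
Let $L$ and $\Omega$ be as above.
\begin{itemize}
\item Suppose that $(R)_{\HS}$ holds. Then $(D^*)_{\BMO}$ holds, and $(R)_p$ holds for some $1<p<\infty$. Furthermore, for each $1<p<\infty$ the conditions $(R)_p$ and $(D^*)_{p'}$ are equivalent.
\item If $(R)_p$ holds for some $1<p<\infty$, then $(R)_{\HS}$ holds.
\end{itemize}
\end{theorem}

The difficult step is to derive $(R)_p$ from $(R)_{\HS}$ and $(D^*)_{p'}$. In \cite{DK} this is done by applying Shen's good-$\lambda$ argument to an arbitrary datum $f$. That requires Shen's reverse H\"older inequality for $N(\nabla u)$. It also requires a bound for the $\HS$ norm of cut-offs of $f$, which rests on a maximal function characterisation of $\HS$ \cite{BD} and on the equivalence of different types of atoms \cite{BB}. The proof in \cite{GMT}, for $p$ near $1$, combines a localization theorem with a good-$\lambda$ inequality.

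We use none of these tools. The idea is to raise the exponent only for \emph{bumps}, that is, for normalised Lipschitz functions supported in a surface ball. A cut-off of a bump is again a multiple of a bump, so no theory of function spaces is involved. Moreover, for Lipschitz data the value of $N(\nabla u)$ at a single boundary point controls $u$ in the whole domain (Lemma \ref{point}). As a result, one covering shows that the best constant $J$ in a truncated $L^s$ estimate for bumps satisfies $J\le J/2+C$ (Theorem \ref{raise}). A single estimate for the tails (Theorem \ref{molecule}) then leads both to $(R)_{\HS}$ and to $(R)_p$.

Several ingredients are borrowed. Testing on one positive solution to estimate the elliptic measure, and using the decay of the solution away from an atom, come from \cite{DaK,KP,DK}. Lemma \ref{vanish} is a pointwise form of an estimate in \cite[Section 2]{She}. The splitting of a solution into a local part and a part with vanishing data is also taken from \cite{She}, where it is traced to \cite{CP}. The absorption follows a familiar proof of the John--Nirenberg inequality. Lemma \ref{decomp} is a version of Lipschitz truncation \cite{AF,Haj}, close to the atomic decompositions in \cite{BD,GMT}, and the final duality argument is of the kind used with sparse bounds. We prove all of these steps. The results we quote are the classical estimates for solutions, standard facts on maximal functions and weights, and the characterisations of $(D^*)_{p'}$ and $(D^*)_{\BMO}$ by the elliptic measure.

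\section{The Hardy--Sobolev space $\HS$ and Lipschitz bumps}

For $Q\in\dom$ and $r>0$ let $\Delta_r(Q)=B(Q,r)\cap\dom$ and $T_r(Q)=B(Q,r)\cap\Omega$. If $\Delta=\Delta_r(Q)$, then $c\Delta=\Delta_{cr}(Q)$. All radii are allowed, so $\dom$ is itself a surface ball, and $\sigma(\Delta_r(Q))\approx\min(r,1)^{n-1}$. We write $M$ for the uncentred Hardy--Littlewood maximal operator on $\dom$, and $\Lip f$ for the Lipschitz constant of $f$. Constants may depend on $\Omega$, $L$, the exponents, and the constants in the hypotheses.

\begin{definition}
An atom for $\Delta$ is a function $a$ supported in $\Delta$ with $\|a\|_\infty+\|\nabla_Ta\|_\infty\le1/\sigma(\Delta)$. The space $\HS$ consists of the sums $f=\sum\lambda_ja_j$ with atoms $a_j$ and $\sum|\lambda_j|<\infty$. The norm $\|f\|_{\HS}$ is the infimum of $\sum|\lambda_j|$ over all such representations.
\end{definition}

This is the norm used in \cite{DK}. The series converges in $H^{1,1}$, and $\|f\|_{H^{1,1}}\le\|f\|_{\HS}$. Another normalisation of atoms will be more convenient.

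\begin{definition}
A bump on $\Delta$ is a function $a$ on $\dom$ that vanishes outside $\Delta$ and satisfies $|a|\le1$ and $\Lip a\le1$.
\end{definition}

Since $\|f\|_{H^{1,\infty}}\approx\|f\|_\infty+\Lip f$, the bumps on $\Delta$ are, up to constants, the atoms for $\Delta$ multiplied by $\sigma(\Delta)$. A bump on a ball of radius $r$ satisfies $|a|\le Cr$.

Let $O\subsetneq\dom$ be open, and let $d(Q)=\dist(Q,\dom\setminus O)$. Vitali's lemma, applied to the balls $\Delta_{d(Q)/5}(Q)$ with $Q\in O$, gives countably many balls $\Delta_i=\Delta_{r_i}(Q_i)$ such that
\begin{equation}\label{cover}
r_i=d(Q_i),\qquad O=\bigcup_i\Delta_i,\qquad\text{the balls }\tfrac15\Delta_i\text{ are disjoint}.
\end{equation}
In particular $\sum\sigma(\Delta_i)\le C\sigma(O)$.

\begin{lemma}\label{decomp}
Let $f\not\equiv0$ be Lipschitz on $\dom$, and let $g=M(|f|+|\nabla_Tf|)$. Then $f$ is a uniformly convergent sum $\sum\lambda_\nu a_\nu$, where $\lambda_\nu>0$, $a_\nu$ is a bump on a surface ball $D_\nu$, and
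\[
\sum_\nu\lambda_\nu\,\chi_{\frac1{15}D_\nu}\le Cg.
\]
\end{lemma}

\begin{proof}
First let $b$ vanish outside an open set $O\subsetneq\dom$, with $|b|\le1$ and $\Lip b\le1$. Take the balls \eqref{cover} and put $b_0=0$,
\[
\theta_m(Q)=\max_{i\le m}\,(3r_i-|Q-Q_i|)_+,\qquad b_m=\max\big(-\theta_m,\min(b,\theta_m)\big).
\]
On $\Delta_m$ we have $|b|\le2r_m\le\theta_m$. So $|b-b_m|=(|b|-\theta_m)_+$ decreases to $0$ at every point, and the convergence is uniform by Dini's theorem. Also $|b_m|\le1$, $\Lip b_m\le1$, and $b_m=b_{m-1}$ outside $3\Delta_m$. Thus $b=\sum(b_m-b_{m-1})$, and $\frac12(b_m-b_{m-1})$ is a bump on $3\Delta_m$.

Now consider $f$. We have $|f|\le g$ and the standard inequality
\[
|f(P)-f(Q)|\le C|P-Q|\,(g(P)+g(Q)).
\]
For nearby points this is the Euclidean inequality \cite{Haj} in graph coordinates, and for distant points it follows from $|f|\le g$. The function $g$ is bounded above and away from $0$, and the sets $O_j=\{g>2^j\}$ are open. Let $j_0$ be the least integer with $O_{j_0}\ne\dom$. For $j\ge j_0$, McShane's extension and a truncation give a function $f_j$ that equals $f$ outside $O_j$ and satisfies $\|f_j\|_\infty+\Lip f_j\le C2^j$. Since $O_j$ is empty for large $j$, we obtain a finite sum
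\[
f=f_{j_0}+\sum_{j\ge j_0}(f_{j+1}-f_j).
\]
The first term is $C2^{j_0}$ times a bump on $\dom$, and $2^{j_0}\le2g$ everywhere. The function $f_{j+1}-f_j$ vanishes outside $O_j$. By the first part it is a sum of bumps with coefficients $C2^j$, for which the balls $\frac1{15}D_\nu$ are disjoint subsets of $O_j$. The lemma follows because $\sum_j2^j\chi_{O_j}\le2g$.
\end{proof}

We shall also need to smooth the data. Split $f$ by a fixed Lipschitz partition of unity, mollify each piece at a small scale $\varepsilon$ in its graph coordinates, and call the sum $P_\varepsilon f$. Then $P_\varepsilon f\to f$ uniformly if $f$ is continuous, and $P_\varepsilon$ enlarges supports by at most $C\varepsilon$. By Young's inequality, for $1\le p\le\infty$,
\begin{equation}\label{smooth}
\|P_\varepsilon f\|_{H^{1,p}}\le C\|f\|_{H^{1,p}},\qquad
\|P_\varepsilon f\|_{H^{1,\infty}}\le C\varepsilon^{1-n}\|f\|_{H^{1,1}}.
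\end{equation}

\section{The regularity problem in $\HS$ and in $H^{1,p}$}

We begin with some consequences of the classical theory of weak solutions \cite[Chapter 8]{GT}. Write
\[
\cN f=N(\nabla u_f).
\]
The operator $\cN$ is sublinear, and $\cN f$ is lower semicontinuous. The maximum principle and Caccioppoli's inequality show that
\begin{equation}\label{fatou}
\cN f\le\liminf\cN f_j\qquad\text{if }f_j\to f\text{ uniformly}.
\end{equation}
In particular $\cN$ is subadditive on uniformly convergent series. If $X\in\Gamma_\kappa(Q)$, then $B(X,\frac34\delta(X))\subset\Gamma_{7\kappa}(Q)$, so Caccioppoli's inequality also gives
\begin{equation}\label{cacc}
\cN f(Q)\le C\sup_{X\in\Gamma_{7\kappa}(Q)}\frac{|u_f(X)-f(Q)|}{|X-Q|}.
\end{equation}
Conversely, if $\beta\ge2$ and $\kappa$ is large in terms of $\beta$, then
\begin{equation}\label{chain}
|u_f(X)-f(Q)|\le C|X-Q|\,\cN f(Q)\qquad\text{for }X\in\Gamma_\beta(Q).
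\end{equation}
Indeed, a Harnack chain of bounded length, followed by a vertical segment ending at $Q$, gives points $X=X_1,X_2,\ldots\to Q$ in $\Gamma_\kappa(Q)$ with $|X_{j+1}-X_j|<\delta(X_j)/4$ and $\sum\delta(X_j)\le C|X-Q|$. Moser's estimate and Poincar\'e's inequality bound $|u_f(X_{j+1})-u_f(X_j)|$ by $C\delta(X_j)\cN f(Q)$, and we sum. By Fubini's theorem and \eqref{chain},
\begin{equation}\label{solid}
\|u_f\|_{L^p(\Omega)}\le C\|u_f^*\|_p\le C(\|f\|_p+\|\cN f\|_p),\qquad1\le p<\infty.
\end{equation}
So only the gradient term in $(R)_p$ and $(R)_{\HS}$ needs attention.

Finally we recall the boundary H\"older estimate. There are $C_0$ and $\alpha>0$ such that, for Lipschitz $f$, $P\in\dom$, $r\le\diam\Omega$ and $X\in T_r(P)$,
\begin{equation}\label{holder}
|u_f(X)-f(P)|\le C_0\Big(\frac{|X-P|}r\Big)^\alpha\sup_{T_r(P)}|u_f-f(P)|+r\Lip f.
\end{equation}
(Apply the usual estimate for vanishing data to the solution in $T_r(P)$ with boundary values $(|u_f-f(P)|-r\Lip f)_+$.)

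The next lemma removes the cone from \eqref{chain} when $f$ is Lipschitz. It also fixes $\kappa$ for the rest of the paper.

\begin{lemma}\label{point}
If $\kappa$ is large enough, then for every Lipschitz $f$,
\[
|u_f(X)-f(Q)|\le C\big(\Lip f+\cN f(Q)\big)|X-Q|\qquad\text{for all }X\in\Omega,\ Q\in\dom.
\]
\end{lemma}

\begin{proof}
Choose $\beta\ge2$ with $6C_0\beta^{-\alpha}\le\frac12$, and then $\kappa$ as in \eqref{chain}. We may assume $f(Q)=0$. For $\eta>0$ the number
\[
S=\sup_{X\in\Omega}\frac{|u_f(X)|}{|X-Q|+\eta}
\]
is finite. Let $X\in\Omega\setminus\Gamma_\beta(Q)$ and $r=|X-Q|$, and let $P$ be a boundary point nearest to $X$. Then $|X-P|\le r/\beta$ and $|P-Q|\le2r$. Hence $|f(P)|\le2r\Lip f$, and $|u_f-f(P)|\le6(r+\eta)S$ in $T_r(P)$. By \eqref{holder},
\[
|u_f(X)|\le\tfrac12(r+\eta)S+3r\Lip f.
\]
The points of $\Gamma_\beta(Q)$ are covered by \eqref{chain}, so $S\le\frac12S+3\Lip f+C\cN f(Q)$. Absorb $\frac12S$ and let $\eta\to0$.
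\end{proof}

All the implications below pass through the following testing condition.

\begin{definition}
For $1\le s<\infty$, the condition $(T)_s$ means that
\[
\int_{\dom}(\cN a)^s\,d\sigma\le C\sigma(\Delta)
\]
for every surface ball $\Delta$ and every bump $a$ on $\Delta$.
\end{definition}

\begin{lemma}\label{reduce}
$(R)_p$ implies $(T)_p$, and $(R)_{\HS}$ is equivalent to $(T)_1$.
\end{lemma}

\begin{proof}
A bump on $\Delta$ satisfies $\|a\|_{H^{1,p}}^p\le C\sigma(\Delta)$ and $\|a\|_{\HS}\le C\sigma(\Delta)$. It remains to derive $(R)_{\HS}$ from $(T)_1$. Let $f=\sum\lambda_ja_j$ be continuous, with atoms $a_j$. By \eqref{smooth}, $P_\varepsilon f=\sum\lambda_jP_\varepsilon a_j$ with uniform convergence. If $a_j$ is an atom for $\Delta_r(Q)$, then $P_\varepsilon a_j$ is supported in $\Delta'=\Delta_{r+C\varepsilon}(Q)$, and
\[
\|P_\varepsilon a_j\|_{H^{1,\infty}}\le C\min\big(\sigma(\Delta_r(Q))^{-1},\varepsilon^{1-n}\big)\le C/\sigma(\Delta').
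\]
So $(T)_1$ gives $\|\cN P_\varepsilon a_j\|_1\le C$, whence $\|\cN P_\varepsilon f\|_1\le C\sum|\lambda_j|$. Let $\varepsilon\to0$, using \eqref{fatou} and Fatou's lemma, and apply \eqref{solid}.
\end{proof}

\subsection{$(R)_{\HS}$ implies solvability of the adjoint Dirichlet problem}

Let $\omega$ be the elliptic measure of $L^*$ with a fixed pole $X_0\in\Omega$. It is a doubling measure. Put
\[
k_t(Q)=\frac{\omega(\Delta_t(Q))}{t^{n-1}},\qquad
m_r(Q)=\sup_{0<t\le r}\frac{k_t(Q)}{k_r(Q)}\ \ge1.
\]
We use the comparison principle in the following form. There are $K\ge2$ and $0<r_0\le1$ such that, if $0<t\le r\le r_0$ and $v\ge0$ is a solution of $Lv=0$ in $T_{Kr}(Q)$ that vanishes continuously on $\Delta_{Kr}(Q)$, then
\begin{equation}\label{comp}
\frac1t\sup_{T_t(Q)}v\ \approx\ \frac{k_t(Q)}{k_r(Q)}\cdot\frac1r\sup_{T_r(Q)}v.
\end{equation}
This combines three estimates of \cite{CFMS}; see also \cite[Section 1.3]{Ken} and, for non-symmetric $A$, \cite[Section 1]{KKPT}. Namely, let $G$ be the Green function of $L$, and let $Y_t\in T_t(Q)$ satisfy $\delta(Y_t)\approx t$. Then $\sup_{T_t(Q)}v\approx v(Y_t)$, the quotient $v/G(\cdot,X_0)$ is comparable to a constant in $T_r(Q)$, and $G(Y_t,X_0)\approx t\,k_t(Q)$. We take $r_0$ so small that every sphere centred on $\dom$ of radius at most $(K+2)r_0$ meets $\dom$.

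For $1<p<\infty$ we write $\omega\in B_p$ if $d\omega=k\,d\sigma$ and $(\fint_\Delta k^p\,d\sigma)^{1/p}\le C\fint_\Delta k\,d\sigma$ for all $\Delta$. We quote four facts.
\begin{itemize}
\item[(a)] $(D^*)_{p'}$ holds if and only if $\omega\in B_p$ \cite[Theorem 1.7.3]{Ken}.
\item[(b)] If $\omega\in B_p$ for some $p>1$, that is, if $\omega\in A_\infty(d\sigma)$, then $(D^*)_{\BMO}$ holds \cite[Theorem 2.1]{DKP}.
\item[(c)] If $\omega\in B_p$, then $\omega\in B_s$ for some $s>p$ \cite{Geh}.
\item[(d)] If $d\omega=k\,d\sigma$ is doubling and $\int_\Delta M(k\chi_\Delta)\,d\sigma\le C\omega(\Delta)$ for all $\Delta$, then $\omega\in B_p$ for some $p>1$. This is the Fujii--Wilson criterion, see \cite[Theorem 1.1]{HPR}.
\end{itemize}

\begin{lemma}\label{weight}
For $1\le s<\infty$ consider the condition
\begin{equation}\label{Ms}
\fint_\Delta m_r^s\,d\sigma\le C\qquad\text{for all }r\le r_0\text{ and all }\Delta\text{ of radius at least }r.
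\end{equation}
If $s>1$, it is equivalent to $\omega\in B_s$. If $s=1$, it implies that $\omega\in B_p$ for some $p>1$.
\end{lemma}

\begin{proof}
By a covering, it is enough to consider in \eqref{Ms} balls $\Delta$ of radius exactly $r$. On such a ball $k_r\approx\omega(\Delta)/\sigma(\Delta)$, by doubling. If $\omega\in B_s$, then $k_rm_r\le CM(k\chi_{2\Delta})$ on $\Delta$, and the maximal theorem gives \eqref{Ms}.

Conversely, \eqref{Ms} shows that $\sup_{t\le r_0}k_t\in L^s(\dom)$. If $F$ is a compact subset of an open set $U\subset\dom$, Fubini's theorem gives $\omega(F)\le C\int_Uk_t\,d\sigma$ for small $t$. Hence $d\omega=k\,d\sigma$, and $Mk\in L^s$. Since $M(k\chi_\Delta)\le Ck_rm_r$ on $\Delta$, we obtain
\[
\Big(\fint_\Delta M(k\chi_\Delta)^s\,d\sigma\Big)^{1/s}\le C\fint_\Delta k\,d\sigma
\]
for radii at most $r_0$. For larger radii the same bound follows from $Mk\in L^s$ and $\omega(\Delta)\ge c$. For $s>1$ this gives $\omega\in B_s$, and for $s=1$ we apply (d).
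\end{proof}

\begin{theorem}\label{dual}
For $1\le s<\infty$, $(T)_s$ implies \eqref{Ms}. Consequently $(R)_p$ implies $(D^*)_{p'}$, and $(R)_{\HS}$ implies both $(D^*)_{\BMO}$ and $(D^*)_{p'}$ for some $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $\Delta=\Delta_r(Q_0)$ with $r\le r_0$, and choose $P\in\dom$ with $|P-Q_0|=(K+2)r$. The function $a=(r-|\cdot-P|)_+$ is a bump on $\Delta_r(P)$, and $0\le u_a\le r$. By \eqref{holder} with radius $r/4$, we have $u_a\ge r/2$ in $T_{cr}(P)$ for a small $c>0$.

Let $Q\in\Delta$. Then $a=0$ on $\Delta_{Kr}(Q)$, and Harnack's inequality gives $\sup_{T_r(Q)}u_a\ge c'r$. By \eqref{comp} and Lemma \ref{point},
\[
m_r(Q)\le C\sup_{0<t\le r}\frac1t\sup_{T_t(Q)}u_a\le C\big(1+\cN a(Q)\big).
\]
Integrating the $s$-th power over $\Delta$ and using $(T)_s$, we get \eqref{Ms}. The remaining assertions follow from Lemmas \ref{reduce} and \ref{weight} together with (a) and (b).
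\end{proof}

\subsection{$(R)_p$ implies the endpoint estimate $(R)_{\HS}$}

Where the data vanish, $\cN f$ is controlled by $m_r$.

\begin{lemma}\label{vanish}
Let $r\le r_0$ and $\mu>0$, and let $f\in C^0(\dom)$ vanish on $\Delta_{Kr}(Q)$. Suppose that
\[
|u_f(X)|\le\mu\,(r+|X-Q|)\qquad\text{for }X\in T_{Kr}(Q)\cup\Gamma_{7\kappa}(Q).
\]
Then $\cN f(Q)\le C\mu\,m_r(Q)$.
\end{lemma}

\begin{proof}
The set $T_{Kr}(Q)$ satisfies an exterior cone condition, so it carries a solution $v$ with boundary values $|u_f|$. This solution vanishes on $\Delta_{Kr}(Q)$, and $|u_f|\le v\le(K+1)\mu r$. By \eqref{comp},
\[
|u_f(X)|\le C\mu\,m_r(Q)\,|X-Q|\qquad\text{for }X\in T_r(Q).
\]
The same bound holds in $\Gamma_{7\kappa}(Q)\setminus T_r(Q)$ by hypothesis, since $m_r\ge1$. Now apply \eqref{cacc}.
\end{proof}

We also use the standard decay estimate. After decreasing $\alpha$ if necessary, every $f\in C^0(\dom)$ that vanishes outside $\Delta_r(Q_0)$ satisfies
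\begin{equation}\label{decay}
|u_f(X)|\le C\Big(\frac r{|X-Q_0|}\Big)^{n-2+\alpha}\|f\|_\infty,\qquad X\in\Omega.
\end{equation}
For $|X-Q_0|\le Cr$ this is the maximum principle. Otherwise, take $Y\in T_r(Q_0)$ with $\delta(Y)\approx r$. Then $|u_f(X)|\le Cr^{n-2}G(X,Y)\|f\|_\infty$ by \cite[Lemma 2.2]{CFMS}, and $G(X,Y)\le C\delta(Y)^\alpha|X-Y|^{2-n-\alpha}$ by \cite[Theorem 1.8]{GW}.

\begin{theorem}\label{molecule}
Assume $(T)_s$ for some $1<s<\infty$. Then for every bump $a$ on $\Delta$ and every measurable $h\ge0$,
\[
\int_{\dom}(\cN a)\,h\,d\sigma\le C\sigma(\Delta)\inf_\Delta H,\qquad\text{where }H=M(h^{s'})^{1/s'}.
\]
\end{theorem}

\begin{proof}
Let $\Delta=\Delta_r(Q_0)$, $U_0=2\Delta$ and $U_j=2^{j+1}\Delta\setminus2^j\Delta$ for $j\ge1$. We claim that
\begin{equation}\label{annuli}
\|\cN a\|_{L^s(U_j)}\le C2^{-j(n-1+\alpha)}\sigma(2^{j+1}\Delta)^{1/s},\qquad j\ge0.
\end{equation}
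For $j=0$ this follows from $(T)_s$. Let $j\ge1$ and $Q\in U_j$, so that $\rho=2^jr\le\diam\Omega$. Put $t=c\rho$ with $c=\min(1/(2K),\,r_0/\diam\Omega)$. Then $t\le r_0$ and $a=0$ on $\Delta_{Kt}(Q)$. Every $X\in T_{Kt}(Q)$ has $|X-Q_0|\ge\rho/2$. Every $X\in\Gamma_{7\kappa}(Q)$ has
\[
\rho\le|X-Q|+|X-Q_0|\le(7\kappa+1)|X-Q_0|.
\]
Since $|a|\le Cr$, \eqref{decay} gives $|u_a|\le C2^{-j(n-1+\alpha)}t$ on both sets. By Lemma \ref{vanish},
\[
\cN a\le C2^{-j(n-1+\alpha)}m_t\qquad\text{on }U_j.
\]
Theorem \ref{dual} allows us to apply \eqref{Ms} on $2^{j+1}\Delta$, and \eqref{annuli} follows.

Finally, $\|h\|_{L^{s'}(U_j)}\le\sigma(2^{j+1}\Delta)^{1/s'}\inf_\Delta H$ and $\sigma(2^{j+1}\Delta)\le C2^{j(n-1)}\sigma(\Delta)$. By H\"older's inequality the integral over $U_j$ is at most $C2^{-j\alpha}\sigma(\Delta)\inf_\Delta H$. Sum over $j$.
\end{proof}

\begin{theorem}\label{down}
If $(R)_p$ holds for some $1<p<\infty$, then $(R)_{\HS}$ holds.
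\end{theorem}

\begin{proof}
Lemma \ref{reduce} gives $(T)_p$. Theorem \ref{molecule} with $h=1$ gives $(T)_1$, which is equivalent to $(R)_{\HS}$.
\end{proof}

\subsection{$(R)_{\HS}$ and $(D^*)_{p'}$ imply $(R)_p$}

We come to the main step, in which the exponent is raised for bumps.

\begin{theorem}\label{raise}
Let $1<s<\infty$. If $(T)_1$ holds and $\omega\in B_s$, then $(T)_s$ holds.
\end{theorem}

\begin{proof}
Fix $\Lambda\ge1$, and let $J$ be the least constant such that
\[
\int_{\dom}\min(\cN a,\Lambda)^s\,d\sigma\le J\sigma(\Delta)
\]
for all $\Delta$ and all bumps $a$ on $\Delta$. By $(T)_1$, $J$ is finite. By monotone convergence it is enough to bound $J$ independently of $\Lambda$. The constants below depend neither on $\Lambda$ nor on the parameter $\lambda\ge1$.

Let $a$ be a bump on $\Delta$, and let $O=\{\cN a>\lambda\}$. This set is open, and $(T)_1$ gives
\begin{equation}\label{good}
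\sigma(O)\le\frac C\lambda\,\sigma(\Delta),\qquad
\int_{\dom\setminus O}(\cN a)^s\,d\sigma\le C\lambda^{s-1}\sigma(\Delta).
\end{equation}
Since $\sigma(\Delta)\le\sigma(\dom)$, there is $\lambda_0\ge1$, independent of $a$ and $\Delta$, such that for $\lambda\ge\lambda_0$ we have $O\ne\dom$ and all the radii $r_i$ in \eqref{cover} are at most $r_0$.

For each $i$ choose $P_i\in\dom\setminus O$ with $|P_i-Q_i|=r_i$. By Lemma \ref{point},
\begin{equation}\label{touch}
|u_a(X)-a(P_i)|\le C\lambda|X-P_i|\qquad\text{for all }X\in\Omega.
\end{equation}
Let $0\le\varphi_i\le1$ equal $1$ on $(K+1)\Delta_i$ and vanish outside $(K+2)\Delta_i$, with $\Lip\varphi_i\le1/r_i$. Split the data as
\[
a-a(P_i)=a_i+b_i,\qquad a_i=\varphi_i\,(a-a(P_i)).
\]
Then $|a_i|\le(K+3)r_i$, and $a_i/(K+4)$ is a bump on $(K+2)\Delta_i$.

If $Q\in\Delta_i$, then $b_i=0$ on $\Delta_{Kr_i}(Q)$. By \eqref{touch} and the maximum principle for $u_{a_i}$, we have $|u_{b_i}(X)|\le C\lambda(r_i+|X-Q|)$ throughout $\Omega$. Lemma \ref{vanish} therefore gives
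\[
\cN a\le\cN a_i+C\lambda\,m_{r_i}\qquad\text{on }\Delta_i.
\]
We apply the definition of $J$ to the bump $a_i/(K+4)$, and Lemma \ref{weight} to the last term. The result is
\[
\int_{\Delta_i}\min(\cN a,\Lambda)^s\,d\sigma\le C(J+\lambda^s)\,\sigma(\Delta_i).
\]
Sum over $i$, use $\sum\sigma(\Delta_i)\le C\sigma(O)$ and \eqref{good}, and take the supremum over $a$ and $\Delta$. We obtain
\[
J\le\frac{C_1}\lambda\,J+C_1\lambda^{s-1}.
\]
The choice $\lambda=\max(\lambda_0,2C_1)$ gives $J\le2C_1\lambda^{s-1}$.
\end{proof}

\begin{theorem}\label{up}
Let $1<p<\infty$. If $(R)_{\HS}$ and $(D^*)_{p'}$ hold, then $(R)_p$ holds.
\end{theorem}

\begin{proof}
By (a) and (c), $\omega\in B_s$ for some $s>p$. Lemma \ref{reduce} and Theorem \ref{raise} give $(T)_s$. Let $f$ be Lipschitz, and decompose it as in Lemma \ref{decomp}. For $h\ge0$, Theorem \ref{molecule} yields
\[
\int_{\dom}(\cN f)\,h\,d\sigma\le C\sum_\nu\lambda_\nu\,\sigma(D_\nu)\inf_{D_\nu}H
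\le C\sum_\nu\lambda_\nu\int_{\frac1{15}D_\nu}H\,d\sigma\le C\int_{\dom}gH\,d\sigma.
\]
Since $p>1$ and $p'>s'$, the maximal theorem gives $\|g\|_p\le C\|f\|_{H^{1,p}}$ and $\|H\|_{p'}\le C\|h\|_{p'}$. By duality,
\[
\|\cN f\|_p\le C\|f\|_{H^{1,p}}.
\]
For general $f\in H^{1,p}\cap C^0(\dom)$, apply this to $P_\varepsilon f$ and let $\varepsilon\to0$, using \eqref{smooth}, \eqref{fatou} and Fatou's lemma. The bound for $\|u_f\|_{L^p(\Omega)}$ follows from \eqref{solid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(R)_{\HS}$. By Theorem \ref{dual}, $(D^*)_{\BMO}$ holds, and $(D^*)_{p'}$ holds for some $p$. For every $1<p<\infty$, Theorem \ref{dual} shows that $(R)_p$ implies $(D^*)_{p'}$, and Theorem \ref{up} gives the converse. In particular $(R)_p$ holds for some $p$. The second assertion is Theorem \ref{down}.
\end{proof}

The argument also shows that the regularity problem can be tested on bumps at the same exponent.

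\begin{corollary}
For $1<p<\infty$, the conditions $(R)_p$ and $(T)_p$ are equivalent.
\end{corollary}

\begin{proof}
One direction is in Lemma \ref{reduce}. If $(T)_p$ holds, then Theorem \ref{dual}, Lemma \ref{weight} and (a) give $(D^*)_{p'}$. Theorem \ref{molecule} with $h=1$ and Lemma \ref{reduce} give $(R)_{\HS}$. Now apply Theorem \ref{up}.
\end{proof}

\begin{thebibliography}{CFMS}

\bibitem[AF]{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem[BB]{BB} N. Badr and F. Bernicot, \emph{Abstract Hardy--Sobolev spaces and interpolation}, J. Funct. Anal. 259 (2010), 1169--1208.

\bibitem[BD]{BD} N. Badr and G. Dafni, \emph{An atomic decomposition of the Haj{\l}asz Sobolev space $M^1_1$ on manifolds}, J. Funct. Anal. 259 (2010), 1380--1420.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

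\bibitem[CP]{CP} L. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem[Dah]{Dah} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem[DaK]{DaK} B. Dahlberg and C. Kenig, \emph{Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains}, Ann. of Math. 125 (1987), 437--465.

\bibitem[Din]{Din} M. Dindo\v{s}, \emph{The Regularity datum on time-varying graph domains and Dirichlet--Regularity duality}, arXiv:2609.18874.

\bibitem[DKP]{DKP} M. Dindo\v{s}, C. Kenig and J. Pipher, \emph{BMO solvability and the $A_\infty$ condition for elliptic operators}, J. Geom. Anal. 21 (2011), 78--95.

\bibitem[DK]{DK} M. Dindo\v{s} and J. Kirsch, \emph{The regularity problem for elliptic operators with boundary data in Hardy--Sobolev space $HS^1$}, Math. Res. Lett. 19 (2012), 699--717; arXiv:1110.5189.

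\bibitem[DN]{DN} M. Dindo\v{s} and E. Nystr\"om, \emph{A relation between the Dirichlet and the Regularity problem for parabolic equations}, arXiv:2409.09197.

\bibitem[GMT]{GMT} J. Gallegos, M. Mourgoglou and X. Tolsa, \emph{Extrapolation of solvability of the regularity and the Poisson regularity problems in rough domains}, arXiv:2306.06185.

\bibitem[Geh]{Geh} F. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem[Haj]{Haj} P. Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

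\bibitem[HMT]{HMT} S. Hofmann, M. Mitrea and M. Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010), 2567--2865.

\bibitem[HPR]{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012), 3883--3899.

\bibitem[Ken]{Ken} C. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conference Series 83, Amer. Math. Soc., 1994.

\bibitem[KKPT]{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000), 231--298.

\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. 113 (1993), 447--509.

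\bibitem[LSW]{LSW} W. Littman, G. Stampacchia and H. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

\bibitem[She]{She} Z. Shen, \emph{A relationship between the Dirichlet and regularity problems for elliptic equations}, Math. Res. Lett. 14 (2007), 205--213.

\bibitem[Ver]{Ver} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

\end{thebibliography}

\end{document}
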